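\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\setlist[enumerate]{label=\textnormal{(\roman*)},itemsep=0pt,topsep=2pt}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{\bf\large Lifting $\SL_k$-friezes to the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Short, Van Son, and Zabolotskii classified tame $\SL_2$-tilings and friezes over commutative rings by paths, and they found a topological obstruction to lifting friezes from $\Z/N\Z$ to $\Z$. We extend the classification to $\SL_k$ and show that in higher rank lifting is governed by a local--global principle. There is an absolute constant $C$ such that, whenever $3\leq k\leq n-3$ and $n\geq N^C$, a tame $\SL_k$-frieze of period $n$ over $\Z/N\Z$ lifts to $\Z$ if and only if it lifts to $\Z/N^2\Z$. Thus for each $N$ the principle has only finitely many exceptions, counting all these ranks together. In particular, all but finitely many such friezes lift to $\Z$ precisely when $N$ is odd and squarefree. The principle fails infinitely often for $k=2$, and exceptions do occur for $k=3$.
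\end{abstract}

\section{Introduction}

Our aim is to decide which $\SL_k$-friezes over the ring $\Z/N\Z$ are reductions of friezes over the integers. For $k=2$ this problem was solved by Short, Van Son, and Zabolotskii \cite{SVZ} using Farey complexes. We will see that the answer in higher rank is of a different kind: apart from finitely many friezes for each $N$, every obstruction to lifting is already visible modulo $N^2$.

All rings are commutative with identity. We take $k\geq2$ and $n\geq k+2$ throughout, and we write $\eps=(-1)^{k-1}$. An \emph{adjacent minor} of an array is a minor formed from consecutive rows and consecutive columns.

\begin{definition}
An \emph{$\SL_k$-tiling} over a ring $R$ is an array $(m_{i,j})_{i,j\in\Z}$ in $R$ whose adjacent $k$-by-$k$ minors are all 1. A \emph{frieze of type $(k,n)$} is an array $(m_{i,j})$, defined for $0\leq j-i\leq n+k-2$, with the same property and such that
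\begin{itemize}[itemsep=0pt,topsep=2pt]
\item $m_{i,j}=1$ if $j-i=k-1$ or $j-i=n-1$,
\item $m_{i,j}=0$ if $j-i<k-1$ or $j-i>n-1$.
\end{itemize}
A tiling or frieze is \emph{tame} if its adjacent $(k+1)$-by-$(k+1)$ minors are all 0.
\end{definition}

Figure~\ref{fig} shows an example, turned through $45^\circ$ in the customary way. The friezes of type $(2,n)$ are called regular friezes of width $n$ in \cite{SVZ}.

\begin{figure}[ht]
\[
\cdots\quad
\begin{array}{cccccccccccc}
1&&1&&1&&1&&1&&1&\\
&6&&6&&6&&6&&6&&6\\
5&&5&&5&&5&&5&&5&\\
&1&&1&&1&&1&&1&&1
\end{array}
\quad\cdots
\]
\caption{A tame frieze of type $(3,6)$ over $\Z/13\Z$, with the bordering zeros omitted}
\label{fig}
\end{figure}

Friezes originate with Coxeter \cite{Co} and Conway and Coxeter \cite{CC}, and the theory of $\SL_k$-tilings over fields is due to Bergeron and Reutenauer \cite{BR}. Morier-Genoud, Ovsienko, Schwartz, and Tabachnikov \cite{MOST} identified tame real $\SL_k$-friezes with certain linear difference equations and described a duality between types $(k,n)$ and $(n-k,n)$. Short \cite{Sh} classified tame integer $\SL_2$-tilings by pairs of paths. His theorem was extended to all rings in \cite{SVZ} and, over $\Z$, to all $k$ by Peterson and Serhiyenko \cite{PS}. Tame integer friezes with $k=2$ have also been described by Cuntz and Holm \cite{CH}, and Jordan and Zaytman \cite{JZ} have studied the density of integral points on related varieties for $\SL_2$. We know of no previous work on lifting friezes with $3\leq k\leq n-3$.

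We begin with the path model for all ranks and all rings.

\begin{definition}
A \emph{path} in $R^k$ is a sequence $(v_i)$ of column vectors such that every \emph{window} $(v_i,\dots,v_{i+k-1})$ has determinant 1. It is \emph{closed of length $n$} if $v_{i+n}=\eps v_i$, for $i\in\Z$. Given a group $U$ of units of $R$, a \emph{$U$-path} is a sequence of $U$-orbits of vectors whose windows have determinants in $U$.
\end{definition}

Paths are bi-infinite unless we say otherwise. Let $U_k$ be the group of $k$-periodic sequences $(\lambda_i)$ in $U$ with $\lambda_1\dotsm\lambda_k=1$. Then $U_k\times U_k$ acts on tilings by $m_{i,j}\mapsto\lambda_i\mu_jm_{i,j}$.

\begin{theorem}\label{thmA}
For any ring $R$, the rule $m_{i,j}=\det(v_i,\dots,v_{i+k-2},w_j)$ induces a bijection
\[
\SL_k(R)\backslash\{\text{pairs of $U$-paths }(v_i),(w_j)\}\longleftrightarrow(U_k\times U_k)\backslash\{\text{tame $\SL_k$-tilings over }R\},
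\]
and the same rule with $w_j=v_j$ induces a bijection
\[
\SL_k(R)\backslash\{\text{closed paths of length $n$}\}\longleftrightarrow\{\text{tame friezes of type $(k,n)$ over }R\}.
\]
\end{theorem}

The case $k=2$ consists of Theorems~1.1 and~1.3 of \cite{SVZ}, and the case $R=\Z$, $U=\{1\}$ is in \cite{PS}. The proof, in Section~\ref{sec2}, is an adaptation of the linear algebra in these works and in \cite{BR,MOST}. The substance of this paper lies in its application to lifting.

A \emph{lift} of a tame frieze along a ring homomorphism is a tame frieze of the same type that maps to it entry by entry. By \cite[Theorem~1.6]{SVZ}, a tame frieze of type $(2,n)$ over $\Z/N\Z$ lifts to $\Z$ if and only if its path in the Farey complex of $\Z/N\Z$ is \emph{strongly contractible}, meaning that it can be shrunk to a point by removing spurs and cutting across triangles. Our main result is the higher rank counterpart of that theorem.

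\begin{theorem}\label{thmB}
There is an absolute constant $C$ with the following property. Let $N\geq2$, $3\leq k\leq n-3$, and $n\geq N^C$. Then a tame frieze of type $(k,n)$ over $\Z/N\Z$ lifts to $\Z$ if and only if it lifts to $\Z/N^2\Z$.
\end{theorem}

The bound on $n$ does not involve $k$. Hence, for each $N$, the criterion is valid for all but finitely many tame friezes with $3\leq k\leq n-3$. Lifting to $\Z/N^2\Z$ is a question of linear algebra (Lemma~\ref{linear}), and often there is nothing to check.

\begin{corollary}\label{corC}
Let $N\geq 2$.
\begin{enumerate}
\item Suppose that $3\leq k\leq n-3$ and $n\geq N^C$. If $k$ and $n$ are coprime, or if $N$ is odd and squarefree, then every tame frieze of type $(k,n)$ over $\Z/N\Z$ lifts to $\Z$.
\item All but finitely many tame friezes over $\Z/N\Z$ with $3\leq k\leq n-3$ lift to $\Z$ if and only if $N$ is odd and squarefree.
\end{enumerate}
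\end{corollary}

Neither the restriction on $k$ nor the assumption that $n$ is large can be dropped.

\begin{proposition}\label{propD}
Let $N\geq5$ be odd and let $n$ be an odd multiple of $N$. Then there are tame friezes of types $(2,n)$ and $(n-2,n)$ over $\Z/N\Z$ that lift to $\Z/N^2\Z$ but not to $\Z$. Also, the frieze of Figure~\ref{fig} lifts to $\Z/13^2\Z$ but not to $\Z$.
\end{proposition}

We do not classify the exceptions to Theorem~\ref{thmB}, and the constant $C$ that our proof gives is very large. We have not been able to decide whether $N^C$ can be replaced by a bound independent of $N$.

To prove Theorem~\ref{thmB}, we first lift the frieze to the $p$-adic integers $\Z_p$, for each prime $p$ dividing $N$, and put it in general position (Section~\ref{sec3}). We then lift $k-3$ consecutive diagonals to $\Z$ (Section~\ref{sec5}). This gives an integer path that closes up except for an error in $\SL_3(\Z)$. In Section~\ref{sec6} we remove the error by bending the path, using a theorem on products of transvections from Section~\ref{sec4}. That theorem rests on bounded generation of $\SL_3(\Z)$, discovered by Carter and Keller \cite{CK}, which has no analogue for $\SL_2(\Z)$. The reduction from large rank to rank 3 is in the spirit of Dennis and Vaserstein \cite{DV}. Corollary~\ref{corC} and Proposition~\ref{propD} are proven in Sections~\ref{sec7} and~\ref{sec8}.

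\section{Paths, tilings, and friezes}\label{sec2}

In this section we prove Theorem~\ref{thmA} and introduce two operations on paths. Every path satisfies a unique recurrence
\begin{equation}\label{rec}
v_{i+k}=\eps v_i+c_{i,1}v_{i+1}+\dots+c_{i,k-1}v_{i+k-1}.
\end{equation}
Conversely, any choice of coefficients $c_{i,j}$ and of one window in $\SL_k(R)$ specifies a path.

We attach to a path the linear forms (or row vectors) $\varphi_i(x)=\det(v_i,\dots,v_{i+k-2},x)$. They satisfy
\begin{equation}\label{tri}
\varphi_i(v_{i-1})=\eps,\qquad \varphi_i(v_i)=\dots=\varphi_i(v_{i+k-2})=0,\qquad\varphi_i(v_{i+k-1})=1.
\end{equation}
The matrix $(\varphi_{i+s}(v_{i+k-1+t}))_{0\leq s,t<k}$ is unitriangular, so $(\varphi_i)$ is a path of row vectors. Every path of row vectors arises in this way from exactly one path. Indeed, the conditions $\varphi_{j-k+1}(v_j)=1$ and $\varphi_{j-k+2}(v_j)=\dots=\varphi_j(v_j)=0$ determine $v_j$. The same unitriangular matrix shows that $(v_j)$ is a path, and then $\varphi_i$ agrees with $\det(v_i,\dots,v_{i+k-2},\,\cdot\,)$ on the $i$th window.

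\begin{proof}[Proof of Theorem~\ref{thmA}]
The array $\varphi_i(w_j)$ is a tame tiling, because each adjacent square submatrix is a product of consecutive rows $\varphi_i$ with consecutive columns $w_j$. It is unchanged by the action of $\SL_k(R)$. If $w_j=v_j$ and the path is closed, then \eqref{tri} shows that the array restricts to a frieze.

Now take $k+1$ consecutive columns of a tame tiling. By Cramer's rule, any $k$ consecutive rows of this strip satisfy a unique common relation of the form \eqref{rec}. Expanding an adjacent $(k+1)$-by-$(k+1)$ minor shows that the neighbouring rows satisfy it too. Thus all rows of the tiling satisfy one uniquely determined recurrence \eqref{rec}. A path $(w_j)$ with this recurrence is unique up to $\SL_k(R)$, and $m_{i,j}=\psi_i(w_j)$ for unique row vectors $\psi_i$. These form a path, so they are the forms $\varphi_i$ of a unique path $(v_i)$. This gives the first bijection for $U=\{1\}$.

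For general $U$, we can choose representatives one at a time to see that each $U$-path is represented by a path, which is unique up to the action $v_i\mapsto\lambda_iv_i$ of $U_k$. Replacing $v_i$ and $w_j$ by $\lambda_iv_i$ and $\mu_jw_j$ multiplies $m_{i,j}$ by $\lambda_{i-1}^{-1}\mu_j$, and the first bijection follows.

For a tame frieze we argue in the same way with the $n-1$ rows that are defined on all of the columns $j,\dots,j+k$. We obtain a path $(v_j)$, unique up to $\SL_k(R)$, and forms $\psi_i$ with $m_{i,j}=\psi_i(v_j)$. By \eqref{tri}, the first $k$ entries of row $i$ give $\psi_i=\varphi_i$, and the last $k$ entries give $\psi_i=\eps\varphi_{i+n}$. Hence $\varphi_{i+n}=\eps\varphi_i$ for all $i$, so the path is closed.
\end{proof}

The first operation is the Gale duality of \cite{MOST}, which we need over arbitrary rings.

\begin{lemma}\label{gale}
There is a bijection between tame friezes of types $(k,n)$ and $(n-k,n)$ that commutes with ring homomorphisms.
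\end{lemma}
\begin{proof}
A closed path amounts to a $k$-by-$n$ matrix $(v_1,\dots,v_n)$ in which each minor on $k$ cyclically consecutive columns, taken in increasing order, is 1. Each $\SL_k(R)$-orbit contains exactly one matrix of the form $(I\mid P)$. Take the matrix $(-P^T\mid I)$, multiply its $j$th column by $(-1)^j$ for each $j$, and change the signs of rows to restore the block $I$. By the identity for complementary minors, each maximal minor of $(I\mid P)$ equals the minor of the new matrix on the complementary columns. The complement of a cyclic interval is a cyclic interval, and the construction is reversible.
\end{proof}

We call the second operation \emph{bending}.

\begin{lemma}\label{bend}
Let $(v_j)_{j\geq1}$ be a path. For $b\geq2$, choose $x_b\in\ker\varphi_b$ and put $\tau_b=I+x_b\varphi_b$. Let $G_1=I$ and $G_j=\tau_2\dotsm\tau_j$. Then $(G_jv_j)_{j\geq 1}$ is a path, whose $i$th window is $G_i(v_i,\dots,v_{i+k-1})$. Every path with first window $(v_1,\dots,v_k)$ arises in this way from unique vectors $x_b$.
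\end{lemma}
\begin{proof}
The matrix $\tau_b$ has determinant 1 and fixes $v_b,\dots,v_{b+k-2}$, so $G_jv_j=G_iv_j$ for $i\leq j\leq i+k-1$. To obtain a given path $(v_j')$, we must take successively $x_b=G_{b-1}^{-1}v'_{b+k-1}-v_{b+k-1}$, and this vector does lie in $\ker\varphi_b$.
\end{proof}

The \emph{monodromy} of a finite path $v_1,\dots,v_{n+k}$ is the matrix $\Omega\in\SL_k(R)$ with $v_{n+j}=\eps\Omega v_j$, for $1\leq j\leq k$. The path extends to a closed path of length $n$ if and only if $\Omega=I$. Bending replaces $\Omega$ by $\tau_2\dotsm\tau_{n+1}\Omega$.

\section{Friezes over the $p$-adic integers}\label{sec3}

Here we lift friezes to $\Z_p$ and perturb them. The letter $\pi$ denotes a power $p^a$ with $a\geq1$. We work with sequences in $\Z_p^k$ that satisfy $v_{i+n}=\eps v_i$, and any change to one term is understood to be repeated periodically. Let $d_i$ be the determinant of the $i$th window; then $d_{i+n}=d_i$. The next lemma allows us to \emph{repair} one window at a time.

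\begin{lemma}\label{repair}
Suppose that $d_i\equiv1\pmod{\pi^2}$ for all $i$, and let $j\in\Z$. Then there are $s,t\in\pi\Z_p$ such that the replacements
\[
v_j\mapsto v_j+tv_{j-1},\qquad v_{j+k-1}\mapsto v_{j+k-1}+sv_{j+k}
\]
make $d_j$ equal to 1 and leave $d_i$ unchanged for $i\not\equiv j\pmod n$.
\end{lemma}
\begin{proof}
Any other window that contains $v_j$ contains $v_{j-1}$, and any other window that contains $v_{j+k-1}$ contains $v_{j+k}$. So only $d_j$ changes. Let $[x,y]=\det(x,v_{j+1},\dots,v_{j+k-2},y)$. The new value of $d_j$ is $d_j+s\alpha+t\beta+st\theta$, where
\[
\alpha=[v_j,v_{j+k}],\qquad\beta=[v_{j-1},v_{j+k-1}],\qquad\theta=[v_{j-1},v_{j+k}].
\]
The Pl\"ucker relation gives $\alpha\beta=d_{j-1}d_{j+1}+\theta d_j$. If $\alpha$ divides $\pi$, take $t=0$ and $s=(1-d_j)/\alpha$, and proceed symmetrically if $\beta$ divides $\pi$. Otherwise $\alpha,\beta\in p\pi\Z_p$, so $\theta$ is a unit. We then take $t=\pi$ and $s=(1-d_j-\pi\beta)/(\alpha+\pi\theta)$, which belongs to $\pi\Z_p$.
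\end{proof}

\begin{proposition}\label{hensel}
A tame frieze over $\Z/N\Z$ lifts to $\Z/N^2\Z$ if and only if, for each prime $p$ dividing $N$, its reduction modulo $\pi=p^{\ord_pN}$ lifts to $\Z_p$.
\end{proposition}
\begin{proof}
Given a closed path modulo $\pi^2$, lift $v_1,\dots,v_n$ arbitrarily to $\Z_p^k$ and repair the $n$ windows in turn. This does not alter the path modulo $\pi$. The converse follows from the Chinese remainder theorem.
\end{proof}

We now keep track of the effect of the repairs.

\begin{lemma}\label{perturb}
Let $n\geq2k$, let $(v_i)$ be a closed path of length $n$ over $\Z_p$, and let $H=\{f,f+1,\dots,g\}$ have at most $k$ elements. Suppose that $x_i\equiv v_i\pmod{\pi^2}$, for $i\in H$, and let $X$ be the $\Z_p$-span of these $x_i$. Then there is a closed path $(v_i')$ of length $n$, congruent to $(v_i)$ modulo $\pi$, such that
\begin{enumerate}
\item $\varphi_b'=\varphi_b$, for $g+2\leq b\leq n+f-k$,
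\item $v_i'\in x_i+\pi X$, for $f<i<g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replace $v_i$ by $x_i$ for $i\in H$, and repair the windows $j=f-k+1,\dots,g$. The first replacement does not affect the forms in (i). Repairing window $j$ changes $\varphi_b$ only if $b\equiv j$ or $b\equiv j+1\pmod n$, so (i) holds.

To obtain (ii), we repair first those windows whose first or last index $i$ satisfies $f<i<g$. The index at the other end of such a window is not congruent to an element of $H$. These repairs therefore leave $x_f$ and $x_g$ alone and change the terms between them by elements of $\pi X$. The remaining repairs do not change those terms.
\end{proof}

For a path with $k\geq3$, we define
\[
a_b=(\varphi_b(v_1),\varphi_b(v_2),\varphi_b(v_3)).
\]
Given a positive integer $\nu$, let $\ell=5$ if $k\geq5\nu$ and $\ell=5\nu$ otherwise. Let $J_1,\dots,J_\nu$ be the consecutive intervals of $\ell$ integers that partition $\{6,\dots,5+\nu\ell\}$. Note that these intervals do not depend on $p$.

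\begin{proposition}\label{general}
Suppose that $k\geq3$, $n\geq2k$, and $n-k\geq5\nu^2+5$. Then any closed path of length $n$ over $\Z_p$ is congruent modulo $\pi$ to one for which
\begin{enumerate}
\item for each $J\in\{J_1,\dots,J_\nu\}$, the span of $\{a_b:b\in J\}$ contains $\pi^2\Z_p^3$,
\item $a_b\neq0$, for $2\leq b\leq n-k+4$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $k<5\nu$, then each $J$ contains $k$ consecutive indices. The corresponding forms $\varphi_b$ are a basis of the dual module, so (i) holds already.

Suppose that $k\geq5\nu$, and let $H=\{0,\dots,4\}$. The forms $\varphi_6,\dots,\varphi_{5+5\nu}$ are part of a basis, so by choosing $x_i\equiv v_i\pmod{\pi^2}$ we can change the numbers $\varphi_b(v_i)$, for these $b$ and for $i\in H$, by arbitrary multiples of $\pi^2$. Put each 5-by-5 matrix $(\varphi_b(v_i))_{b\in J,i\in H}$ in Smith normal form and replace every diagonal entry divisible by $\pi^2$ with $\pi^2$. In this way we find $x_i$ such that the rows of each matrix $(\varphi_b(x_i))_{b\in J,i\in H}$ span a module containing $\pi^2\Z_p^5$. Apply Lemma~\ref{perturb}. The new vectors $a_b$ are obtained from these rows by multiplying by a 5-by-3 matrix whose middle three rows are congruent to $I$ modulo $\pi$. That matrix defines a surjection $\Z_p^5\to\Z_p^3$, so (i) holds.

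By Nakayama's lemma, (i) is preserved by sufficiently small changes to the path, as is each condition $a_b\neq0$. It therefore suffices to make a single $a_b$ nonzero by an arbitrarily small change. By \eqref{tri}, $a_b$ is nonzero if $2\leq b\leq4$ or $n-k+2\leq b\leq n-k+4$. Suppose that $5\leq b\leq n-k+1$ and $a_b=0$. Apply Lemma~\ref{perturb} with a large power $\rho$ of $p$ in place of $\pi$, with $H=\{1,2,3\}$, and with
\[
x_1=v_1,\qquad x_2=v_2+\rho^2v_{b+k-1},\qquad x_3=v_3.
\]
Then $\varphi_b'(v_2')\in\rho^2(1+\rho\Z_p)$, which is nonzero.
\end{proof}

\section{Products of transvections}\label{sec4}

This section concerns $\SL_3(\Z)$ alone. We write $\Gamma(D)$ for its principal congruence subgroup of level $D$. For a column vector $u\in\Z^3$, we define the subgroup
\[
T(u)=\{I+u\psi:\psi\text{ is an integer row vector with }\psi u=0\}.
\]
For a finite sequence $B=(u_1,\dots,u_s)$, we let $T(B)$ be the product set $T(u_1)\dotsm T(u_s)$.

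\begin{definition}
Let $M\geq2$. An \emph{$M$-block} is a finite sequence in $\Z^3$ that generates a subgroup containing $M\Z^3$ and whose terms are all nonzero modulo every prime that does not divide $M$.
\end{definition}

Our objective is the following theorem. Its point is that the vectors are prescribed, in a prescribed order, and each may be used only once.

\begin{theorem}\label{product}
There is an absolute constant $c\in\mathbb{N}$ such that, for any $M$-blocks $B_1,\dots,B_\nu$ with $\nu\geq M^c$, the set $T(B_1)\dotsm T(B_\nu)$ contains $\Gamma(M^{18})$.
\end{theorem}

We use the following known form of bounded generation, in which $E_{ij}(t)$ is the elementary matrix with entry $t$ in position $(i,j)$, for $i\neq j$.

\begin{theorem}\label{ckp}
There is an absolute constant $L_0$ such that, for every $D\geq1$, each element of $\Gamma(D^2)$ is a product of $L_0$ matrices $E_{ij}(t)$ with $t\in D\Z$.
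\end{theorem}

This comes from work of Carter, Keller, and Paige, together with theorems of Mennicke and Tits; see \cite{Mor} and \cite[Section~2]{AM}. It can also be read off from \cite[Corollary~3.5]{Gv}, which gives an absolute bound for the number of matrices $E_{ji}(-\zeta)E_{ij}(D^2t)E_{ji}(\zeta)$, with $\zeta,t\in\Z$, needed to express any element of $\Gamma(D^2)$. On writing $E_{ij}(D^2t)$ as the commutator of $E_{il}(D)$ and $E_{lj}(Dt)$, we see that each such matrix is a product of eight matrices of the required kind.

To prove Theorem~\ref{product}, we first steer a single vector. A \emph{move along $u$} is a map
\[
z\longmapsto z+\det(u,x,z)\,u,
\]
where $x\in\Z^3$. It belongs to $T(u)$, and its inverse is also a move along $u$. Let $\delta(u,z)$ be the greatest common divisor of the coordinates of $u\times z$. Then $z$ can be moved to $z+tu$ whenever $\delta(u,z)$ divides $t$. To move a vector \emph{through} a sequence of blocks is to apply one move, possibly trivial, along each of their terms in order. We use the same language over $\Z_p$.

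\begin{lemma}\label{approx}
Let $y,z\in\Z^3$ be primitive, with $y\equiv z\pmod{M^9}$, and let $K\geq1$. Then $z$ can be moved through any four $M$-blocks to a vector congruent to $y$ modulo $K$.
\end{lemma}
\begin{proof}
By applying the Chinese remainder theorem to the vectors $x$ that specify the moves, we see that it is enough to move $z$ to $y$ over $\Z_p$, for each prime $p$. Let $\pi=p^{\ord_pM}$. By Nakayama's lemma, each block contains three vectors whose $\Z_p$-span contains $\pi\Z_p^3$, and we use only these triples.

Suppose first that $\pi=1$, so each triple is a basis. In the coordinates given by this basis, any coordinate can be changed at will provided that one of the others is a unit. Using the first block, we make the first coordinate a unit (if it is not one already) and then choose the other two freely. Among the vectors so obtained is one that is not proportional modulo $p$ to the first vector of the second triple. From there the second block takes us to every vector whose first coordinate, in the second basis, is a unit. Likewise, the vectors that can be moved to $y$ through the last two blocks include all those outside some plane modulo $p$. Two planes do not cover $\mathbb{F}_p^3$, so we can move $z$ to $y$.

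Suppose now that $\pi>1$. Three blocks will suffice. The cross products of pairs from the first triple span a module containing $\pi^2\Z_p^3$, so $\det(u,u',z)$ divides $\pi^2$ for some pair $u,u'$. This determinant is unchanged by adding multiples of $u$ and $u'$ to $z$. Hence $z$ can be moved to any element of $z+\pi^2(\Z_pu+\Z_pu')$. There is a similar pair for $y$ in the third triple. Let $w\in\Z_p^3$ be a primitive vector in the intersection of the two planes that these pairs span over $\Q_p$. Then $\pi w$ lies in the $\Z_p$-span of each pair. Consequently, for $s\in\{0,1,2,3\}$, we can move $z$ to $z_s=z+s\pi^3w$ through the first block, and we can move $y_s=y+s\pi^3w$ to $y$ through the third. Also, $\delta(w,z)$ divides $\det(u,u',z)$, and hence it divides $\pi^2$.

Let $u_1,u_2,u_3$ be the second triple. Each $u_j$ is a primitive vector times a divisor of $\pi$. If $u_j\times z_s\equiv u_j\times z_{s'}\equiv0\pmod{\pi^8}$, with $s\neq s'$, then
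\[
(s'-s)\pi^3\,z\times w=z_s\times z_{s'}\equiv0\pmod{\pi^7}.
\]
This is impossible, because $s'-s$ divides $\pi$ in $\Z_p$ and $\delta(w,z)$ divides $\pi^2$. So there is a value of $s$ with $u_j\times z_s\not\equiv0\pmod{\pi^8}$ for all three $j$. Now $y_s-z_s=y-z=t_1u_1+t_2u_2+t_3u_3$, with $t_j\in\pi^8\Z_p$. Adding the terms $t_ju_j$ to $z_s$ one at a time does not change its class modulo $\pi^8$, so each addition is a move.
\end{proof}

\begin{lemma}\label{steer}
Let $y,z\in\Z^3$ be primitive, with $y\equiv z\pmod{M^9}$, and let $B_1,\dots,B_{10}$ be $M$-blocks. Then $gz=y$ for some $g\in T(B_1)\dotsm T(B_{10})$.
\end{lemma}
\begin{proof}
The reverse of an $M$-block is an $M$-block, so it suffices to move $z$ to $y$ through any ten $M$-blocks. Choose linearly independent $u_1,u_2,u_3$, in this order, from the sixth block, and choose $u_0$ from the fifth block not parallel to $u_1$. Some primitive vector congruent to $y$ modulo $M^9$ lies on neither of the planes $\det(u_0,u_1,\cdot\,)=0$ and $\det(u_2,u_3,\cdot\,)=0$. By Lemma~\ref{approx}, applied in reverse with a large modulus, there is such a vector $y'$ that can be moved to $y$ through the last four blocks. Let
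\[
K=2\,\lvert\det(u_0,u_1,y')\det(u_2,u_3,y')\det(u_1,u_2,u_3)\rvert.
\]
Move $z$ through the first four blocks to $z'\equiv y'\pmod{K^2}$, and then move $z'$ to
\[
z''=z'+tK^2\delta(u_0,z')u_0,
\]
where $t$ is an integer to be chosen.

The number $\delta(u_1,z'')$ divides $\det(u_0,u_1,z'')=\det(u_0,u_1,z')$. This determinant is nonzero, and at each prime dividing $K$ it has the same valuation as $\det(u_0,u_1,y')$. Let $q$ be one of its finitely many other prime factors, so that $u_0\times u_1\not\equiv0\pmod q$. If $u_1\times z'\not\equiv0\pmod q$, we require that $t\equiv0\pmod q$. Otherwise $z'$ is a nonzero multiple of $u_1$ modulo $q$, so $q\nmid\delta(u_0,z')$, and we require that $t\equiv1\pmod q$. In both cases $q\nmid\delta(u_1,z'')$. With this choice of $t$, the number $\delta(u_1,z'')$ divides $K$.

Since $y'\equiv z''\pmod{K^2}$, we have $y'-z''=t_1u_1+t_2u_2+t_3u_3$, with $t_j\in K\Z$. We can therefore move $z''$ to $z''+t_1u_1$. From this point on, $\det(u_2,u_3,\cdot\,)$ takes the value $\det(u_2,u_3,y')$, which divides $K$. So adding $t_2u_2$ and $t_3u_3$ are moves too, and they take us to $y'$.
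\end{proof}

We can now prove Theorem~\ref{product}. The idea is to find many vectors in the same congruence classes and steer them to exactly the same three lines, where Theorem~\ref{ckp} applies.

\begin{proof}[Proof of Theorem~\ref{product}]
Let $L=3L_0$, and define the absolute constants $\kappa_0>\dots>\kappa_L$ by $\kappa_L=18$ and $\kappa_{l-1}=9(\kappa_l+1)$. Let $p$ be a prime factor of $M$, with $a=\ord_pM$, and let $K$ be a positive integer coprime to $M$. We claim that the product of the sets $T(B)$, over any sequence of $11LM^{9\kappa_0}$ $M$-blocks, contains a coset $\Gamma(D^3)h$ with $D\geq 1$ and
\begin{equation}\label{claim}
h\in\Gamma(M^{18}),\qquad\ord_pD\leq6a,\qquad\gcd(D,K)=1.
\end{equation}

From every eleventh block choose three vectors whose determinant has $p$-adic valuation at most $3a$, and write them as positive integer multiples of primitive vectors $w_1,w_2,w_3$. By the pigeonhole principle, $(w_1,w_2,w_3)$ is the same modulo $M^{\kappa_0}$ for $L$ of these blocks. Choose primitive vectors $z_1,z_2,z_3$ in these three classes such that the matrix $P=(z_1,z_2,z_3)$ is congruent to $I$ modulo $K$. Then $\ord_p\det P\leq3a$. Extend the notation by setting $z_{l+3}=z_l$. The $l$th of our $L$ blocks contains a vector $u^{(l)}=d^{(l)}w^{(l)}$, where $w^{(l)}$ is primitive, $w^{(l)}\equiv z_l\pmod{M^{\kappa_0}}$, and $\ord_pd^{(l)}\leq3a$. Let $d$ be the least common multiple of the $d^{(l)}$, and let $D=d\lvert\det P\rvert$. Every prime factor of $d$ divides $M$, so $D$ satisfies \eqref{claim}.

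Put $h_0=I$. Suppose that we have defined $h_{l-1}\in\Gamma(M^{\kappa_{l-1}})$, so that $h_{l-1}^{-1}z_l\equiv w^{(l)}\pmod{M^{\kappa_{l-1}}}$. Take the ten blocks that immediately precede the block of $u^{(l)}$ and multiply their terms by $M^{\kappa_l}$. This produces $M^{\kappa_l+1}$-blocks, to which we apply Lemma~\ref{steer}. Since $T(M^{\kappa_l}u)\subset T(u)\cap\Gamma(M^{\kappa_l})$, we obtain an element $g_l\in\Gamma(M^{\kappa_l})$ of the product over the original ten blocks with $g_lw^{(l)}=h_{l-1}^{-1}z_l$. Define $h_l=h_{l-1}g_l$. Then $h_l\in\Gamma(M^{\kappa_l})$ and $h_lw^{(l)}=z_l$. The full product therefore contains
\[
g_1T(u^{(1)})\dotsm g_LT(u^{(L)})=T(h_1u^{(1)})\dotsm T(h_Lu^{(L)})\,h_L\supset\bigl(T(dz_1)T(dz_2)T(dz_3)\bigr)^{L_0}h_L.
\]
Now $PE_{ij}(t)P^{-1}\in T(dz_i)$, for $t\in D\Z$. By Theorem~\ref{ckp}, the set on the right contains $P\Gamma(D^2)P^{-1}h_L$, which contains $\Gamma(D^3)h_L$. This proves the claim.

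Apply the claim once with any $p$ and with $K=1$, to obtain a number $D_0$. Then apply it, with fresh blocks, once for each prime factor $p$ of $M$, taking $K$ to be the largest divisor of $D_0$ coprime to $M$. The greatest common divisor of the resulting numbers $D^3$ divides $M^{18}$. The groups $\Gamma(D)$ are normal and satisfy $\Gamma(D)\Gamma(D')=\Gamma(\gcd(D,D'))$, so the product of our cosets contains $\Gamma(M^{18})$. We have used at most $11LM^{9\kappa_0+1}$ blocks, and this is at most $M^c$ for a suitable absolute constant $c$.
\end{proof}

\section{Lifting diagonals}\label{sec5}

Let $r,w\geq1$. An \emph{$(r,w)$-band} is an $r$-by-$(r+w+1)$ matrix whose $i$th row has 1 in columns $i$ and $i+w+1$, arbitrary entries between these columns, and 0 elsewhere. Consecutive diagonals of a frieze, drawn as in Figure~\ref{fig}, form such a matrix. We denote by $\Delta_j$ the minor on columns $j+1,\dots,j+r$, for $0\leq j\leq w+1$. Thus $\Delta_0=\Delta_{w+1}=1$.

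\begin{lemma}\label{band}
Let $Q\geq1$. Every integer $(r,w)$-band is congruent modulo $Q$ to one for which no prime $q\nmid Q$ divides two consecutive minors $\Delta_j$ and $\Delta_{j+1}$.
\end{lemma}
\begin{proof}
Regard the $rw$ arbitrary entries as variables, and give the entry in position $(i,i+j)$ the weight $j(w+1-j)$. This is a strictly concave function of $j$, which is positive on the variables and zero on the 1s. In every term of the expansion of $\Delta_j$, the offsets from the leading diagonal of the band have mean $j$. Hence the product of the entries $(i,i+j)$ is the unique term of greatest weight. These leading monomials are pairwise coprime, so the polynomials $\Delta_j$ are pairwise coprime. The set $Z\subset\mathbb{C}^{rw}$ on which two consecutive minors vanish therefore has codimension at least 2.

The leading monomial of $\prod_j\Delta_j$ is squarefree and has coefficient 1. It survives when we reduce by the relations $X^2=X$, because these lower the weight. It follows that, for every prime $q$, there is a point of $\{0,1\}^{rw}$ at which no $\Delta_j$ is divisible by $q$.

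What remains is the standard argument for avoiding a set of codimension 2. Say that an integer point is \emph{bad at $q$} if $q\nmid Q$ and $q$ divides two consecutive minors there. Choose an integer point $Y_0\notin Z$ in the given class modulo $Q$; it is bad at only finitely many primes. The lines that join $Y_0$ to points of $Z$ lie in a proper subvariety, and congruence classes are Zariski dense. So we can choose $Y_1\equiv Y_0\pmod Q$ that is bad at none of those primes and such that the line $Y_t=Y_0+t(Y_1-Y_0)$ misses $Z$. On this line, consecutive minors are coprime polynomials in $t$. Hence only finitely many primes are bad for any of the points $Y_t$, $t\in\Z$. At each such prime $q$, one of $Y_0$ and $Y_1$ is not bad, and we choose $t\equiv0$ or $t\equiv1\pmod q$ accordingly. Then $Y_t$ is bad at no prime.
\end{proof}

\section{Lifting friezes}\label{sec6}

We are now in a position to prove the main theorem.

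\begin{proof}[Proof of Theorem~\ref{thmB}]
A frieze that lifts to $\Z$ certainly lifts to $\Z/N^2\Z$. For the converse, let $\F$ be a tame frieze over $\Z/N\Z$ that lifts to $\Z/N^2\Z$. By Lemma~\ref{gale} we can assume that $n\geq2k$. With $c$ as in Theorem~\ref{product}, we define
\[
M=N^3,\qquad\nu=M^c,\qquad Q=M^{18},\qquad C=6c+5,
\]
so that $n-k\geq N^C/2\geq5\nu^2+5$. We also let $r=k-3$ and $w=n-k-1$. If $k=3$, then the statements below about bands are vacuous, and the empty minors $\Delta_j$ are taken to be 1. Throughout, $p$ denotes a prime that divides $N$ and $q$ a prime that does not.

By Propositions~\ref{hensel} and~\ref{general}, for each $p$ there is a closed path $\gamma^{(p)}$ over $\Z_p$ whose frieze agrees with $\F$ modulo $\pi=p^{\ord_pN}$ and which has properties (i) and (ii) of Proposition~\ref{general}.

Let $A$ denote the span of the first three standard basis vectors $e_1,e_2,e_3$, and let $y_j$ denote the vector of the last $r$ coordinates of $v_j$. The $r$ forms $\varphi_{5-k},\dots,\varphi_1$ vanish on $v_1,v_2,v_3$ and are unitriangular on $v_4,\dots,v_k$. After applying an element of $\SL_k(\Z_p)$ to $\gamma^{(p)}$, we can therefore assume that these forms are the last $r$ coordinates and that the first window is
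\begin{equation}\label{first}
\bigl(e_1,\,e_2,\,e_3,\,(0,y_4),\,\dots,\,(0,y_k)\bigr).
\end{equation}
Then $y_j=0$ for $j\in\{1,2,3,n+1,n+2,n+3\}$, and $Y^{(p)}=(y_4,\dots,y_n)$ is an $(r,w)$-band, by \eqref{tri}. The vector $a_b$ is the restriction of $\varphi_b$ to $A$. Since $\ker\varphi_b$ is spanned by $v_b,\dots,v_{b+k-2}$, we see that for any path over a field,
\begin{equation}\label{rank}
a_b\neq0\quad\Longleftrightarrow\quad(y_b,\dots,y_{b+k-2})\text{ has rank }r.
\end{equation}

\smallskip
\emph{Step 1: an integer path.} By Lemma~\ref{band}, there is an integer band $Y=(y_4,\dots,y_n)$ that is as close as we wish to every $Y^{(p)}$ and for which no $q$ divides two consecutive minors. We again put $y_j=0$ for $j\in\{1,2,3,n+1,n+2,n+3\}$. For $1\leq i\leq n-k+3$, consider the linear system
\begin{equation}\label{system}
c_{i,1}y_{i+1}+\dots+c_{i,k-1}y_{i+k-1}=y_{i+k}-\eps y_i
\end{equation}
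in the unknowns $c_{i,j}$. Its matrix has $r+2$ consecutive columns $y_j$. Among its minors is either $\Delta_0$, or $\Delta_{w+1}$, or a pair of consecutive $\Delta_j$. So it has rank $r$ modulo every $q$, and \eqref{system} is soluble over $\Z_q$.

The corresponding system for $Y^{(p)}$ is solved by the recurrence coefficients of $\gamma^{(p)}$, and it has rank $r$ over $\Q_p$ by \eqref{rank}. If $Y$ is close enough to $Y^{(p)}$, then \eqref{system} has a solution over $\Z_p$ congruent to these coefficients modulo $Q$. A system of linear equations and congruences that is soluble over the $\ell$-adic integers for every prime $\ell$ is soluble over $\Z$. Hence \eqref{system} has an integer solution that is congruent modulo $Q\Z_p$ to the coefficients of $\gamma^{(p)}$, for every $p$.

These coefficients and the first window \eqref{first} define an integer path $v_1,\dots,v_{n+3}$. It is congruent to each $\gamma^{(p)}$ modulo $Q\Z_p$ (provided we took $Y\equiv Y^{(p)}$ to this modulus), and the last $r$ coordinates of $v_j$ are $y_j$. In particular,
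\[
v_{n+j}=\eps he_j,\qquad\text{for }j=1,2,3,
\]
where $h$ is an integer endomorphism of $A=\Z^3$ with $h\equiv I\pmod Q$. The last window has determinant $\pm\Delta_{w+1}\det h$, so $\det h=\pm1$. Thus $h\in\Gamma(Q)$.

\smallskip
\emph{Step 2: blocks.} We show that, for each $J\in\{J_1,\dots,J_\nu\}$, the vectors $Na_b^T$ of this integer path, for $b\in J$, form an $M$-block. By Proposition~\ref{general}(i) and Nakayama's lemma, their $\Z_p$-span contains $N^3\Z_p^3$.

Modulo $q$, each $a_b$ is nonzero, by \eqref{rank}. The common kernel of $\varphi_b,\varphi_{b+1},\varphi_{b+2}$ is spanned by $v_{b+2},\dots,v_{b+k-2}$. It meets $A$ trivially when the minor $\det(y_{b+2},\dots,y_{b+k-2})=\Delta_{b-2}$ is nonzero, and in that case $a_b,a_{b+1},a_{b+2}$ are linearly independent. Since $J$ contains four consecutive indices and $q$ does not divide two consecutive minors, the vectors $a_b$ span $\mathbb{F}_q^3$. So we do have an $M$-block.

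\smallskip
\emph{Step 3: closing the path.} Apply Theorem~\ref{product} to these blocks in reverse order and take transposes. We obtain vectors $x_b\in A$ with $a_bx_b=0$ and
\[
h^{-1}=\prod_{b=6}^{5+\nu\ell}(I+Nx_ba_b),
\]
where the factors are in increasing order of $b$ and $\ell$ is the length of the intervals $J$. Bend the path as in Lemma~\ref{bend}, using $\tau_b=I+Nx_b\varphi_b$ for these $b$ and $\tau_b=I$ for the others. Each $\tau_b$ is congruent to $I$ modulo $N$, leaves the last $r$ coordinates unchanged, and acts on $A$ as $I+Nx_ba_b$. The new path $v_1',\dots,v_{n+3}'$ therefore has the same reduction modulo $N$, the same first window, and the same band $Y$, and it satisfies $v'_{n+j}=\eps e_j$ for $j=1,2,3$.

Extend this sequence by the rule $v'_{j+n}=\eps v'_j$. The windows that begin at $1,\dots,n-k+4$ have determinant 1. Each remaining window contains $\eps e_1,\eps e_2,\eps e_3$, and its determinant is a sign, depending only on its position, times
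\[
\det(y_4,\dots,y_{3+j},\,y_{n-r+j+1},\dots,y_n)
\]
for some $j$ with $0<j<r$. For any band, this matrix is block diagonal with two unitriangular blocks. The window thus has the same determinant as the corresponding window of $\gamma^{(p)}$, namely 1. We have constructed a closed integer path, and its frieze is a lift of $\F$.
\end{proof}

\section{Local obstructions}\label{sec7}

In this section we examine lifting to $\Z/N^2\Z$ and deduce Corollary~\ref{corC}. Let $\F$ be a tame frieze of type $(k,n)$ over $\Z/N\Z$, and let $(v_i)$ be its closed path with first window $I$. Lift the coefficients $c_{i,j}$, for $1\leq i\leq n$, to $\Z/N^2\Z$ in any way. The resulting path with first window $I$ has monodromy $I+NZ$, where $Z$ is a matrix over $\Z/N\Z$ with trace 0. Let $\Lambda$ be the module spanned by the matrices $x\varphi_b$ over $\Z/N\Z$, for $b\in\Z$ and $x\in\ker\varphi_b$.

\begin{lemma}\label{linear}
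The frieze $\F$ lifts to $\Z/N^2\Z$ if and only if $Z\in\Lambda$.
\end{lemma}
\begin{proof}
By Lemma~\ref{bend}, the other lifts of the path with first window $I$ are obtained by bending with matrices $I+Nx_b\varphi_b$, where $x_b\in\ker\varphi_b$. The monodromy then becomes $I+N(Z+\sum_{b=2}^{n+1}x_b\varphi_b)$.
\end{proof}

\begin{proposition}\label{unobstructed}
If $k$ and $n$ are coprime, or if $N$ is odd and squarefree, then $\F$ lifts to $\Z/N^2\Z$.
\end{proposition}
\begin{proof}
We work modulo a prime factor $p$ of $N$. A matrix $W$ is orthogonal to $\Lambda$ under the trace form if and only if it preserves every hyperplane $\ker\varphi_b$. This happens if and only if every $v_j$ is an eigenvector of $W$, because the line through $v_j$ is an intersection of these hyperplanes. The eigenvalues $\lambda_j$ have period $n$. They also have period $k$, since any $k$ consecutive ones add up to $\tr W$.

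If $k$ and $n$ are coprime, then $W$ must be scalar. So $\Lambda$ consists of all matrices of trace 0 modulo each $p$, and hence modulo $N$, by Nakayama's lemma.

In the other case, the Chinese remainder theorem allows us to assume that $N=p$ is an odd prime. Call two indices equivalent if they give the same eigenvalue for every such $W$. Each equivalence class $S$ is invariant under translation by $k$ and by $n$. By applying the matrices $W$ to \eqref{rec}, we see that $c_{i,j}=0$ unless $i$ and $i+j$ are equivalent. We choose the lift so that zero coefficients are lifted to zero. Then the lifted vectors $v_j$ with $j\in S$ all lie in the span $V_S$ of the $e_j$ with $j\in S\cap\{1,\dots,k\}$. Those in any one window form a basis of $V_S$, and passing to the next window changes this basis by a matrix of determinant $\pm1$. Hence $I+pZ$ preserves $V_S$ and has determinant $\pm1$ on it. That determinant is $1+p\tr(Z|V_S)$, and $p$ is odd, so $\tr(Z|V_S)=0$. Each $W$ acts as a scalar on each $V_S$. Therefore $\tr(WZ)=0$ for all $W$, which means that $Z\in\Lambda$.
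\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
Part (i) follows from Theorem~\ref{thmB} and Proposition~\ref{unobstructed}. It gives one implication in part (ii), because there are only finitely many friezes over $\Z/N\Z$ with $n<N^C$.

For the other implication we bend the path with first window $I$ and $v_{i+k}=\eps v_i$. For this path, $\tau_b$ can be any matrix that differs from $I$ only in the off-diagonal entries of column $b-1$ (modulo $k$). Observe that if every $\tau_b$ is congruent to $I$ modulo $p$, then changing the $\tau_b$ by multiples of $p^a$ does not change the diagonal of their product modulo $p^{a+1}$. Below, any $\tau_b$ that is not specified is $I$.

Suppose that $a=\ord_pN\geq2$ for some prime $p$. Let $k=3$, let $n\geq6$ be a multiple of 3, and take
\[
\tau_2=E_{21}(p),\quad\tau_3=E_{12}(p^{a-1}),\quad\tau_5=\tau_2^{-1},\quad\tau_6=\tau_3^{-1}.
\]
The monodromy is congruent to $I$ modulo $p^a$, and its top-left entry is $1-p^a$. So we have a frieze modulo $p^a$ that does not lift to $\Z/p^{a+1}\Z$. We combine it with the frieze of the unbent path modulo $N/p^a$.

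Suppose instead that $\ord_2N=1$. Let $k=4$ and let $n$ be a multiple of 8. The unbent path has monodromy $-I$. It gives a frieze modulo 2, which by our observation does not lift to $\Z/4\Z$. We combine it with any frieze of the same type modulo $N/2$. One is obtained by taking
\[
\tau_2=\tau_6=E_{21}(1),\quad\tau_3=\tau_7=E_{12}(-2),\quad\tau_4=\tau_8=E_{43}(1),\quad\tau_5=\tau_9=E_{34}(-2),
\]
since then $\tau_2\dotsm\tau_9=-I$. In both cases we have infinitely many friezes that do not lift to $\Z$.
\end{proof}

\section{Exceptional friezes}\label{sec8}

We finish with the examples that show the hypotheses of Theorem~\ref{thmB} are needed.

\begin{proof}[Proof of Proposition~\ref{propD}]
Let $N\geq5$ be odd and let $n$ be an odd multiple of $N$. The vectors $v_j=(-1)^j(1,-j)^T$ form a closed path of length $n$ over $\Z/N\Z$. Its frieze lifts to $\Z/N^2\Z$, by Proposition~\ref{unobstructed}. However, $\det(v_{j-1},v_{j+1})=-2$ is not $0$ or $\pm1$ modulo $N$. The corresponding path in the Farey complex therefore has no spur and no two consecutive edges on a triangle. It is not strongly contractible, so the frieze does not lift to $\Z$, by \cite[Theorem~1.6]{SVZ}. Lemma~\ref{gale} supplies an example of type $(n-2,n)$.

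Next, let $\zeta\in\Z_{13}$ be the primitive sixth root of unity congruent to 4 modulo 13. The constant recurrence with characteristic polynomial $(t-\zeta)(t-\zeta^2)(t-\zeta^3)$ defines a closed path of length 6 in $\Z_{13}^3$. Modulo 13 this recurrence is $v_{j+3}=v_j-5v_{j+1}+6v_{j+2}$, and its frieze is that of Figure~\ref{fig}. So that frieze lifts to $\Z_{13}$, and hence to $\Z/13^2\Z$.

On the other hand, consider any tame integer frieze of type $(3,6)$, and let $x_i=m_{i,i+3}$ and $y_i=m_{i,i+4}$. The Pl\"ucker relations for its closed path give
\[
x_{i-1}x_i=y_{i-1}+y_{i+2},\qquad y_{i-1}y_i=x_i+x_{i+3};
\]
these are the relations of a 2-frieze \cite{MOT}. Let $\mu$ be the greatest absolute value of the $x_i$ and $y_i$. If all of them had absolute value at least 3, then one of the relations would give $3\mu\leq2\mu$. Hence one of them is $0$, $\pm1$, or $\pm2$. None of these numbers is congruent to 5 or 6 modulo 13, so the frieze of Figure~\ref{fig} does not lift to $\Z$.
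\end{proof}

\end{document}
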